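\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}{Example}
\newtheorem{rmk}{Remark}
\newtheorem{qn}{Question}
\theoremstyle{definition}
\newtheorem{df}{Definition}

\newcommand{\gt}{\mathfrak}
\newcommand{\g}{\mathfrak g}
\newcommand{\C}{\mathbb C}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\esi}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Spec}{Spec}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\vskip1ex

\title[Tangent cones of nilpotent varieties]
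{Tangent cones of nilpotent varieties in classical Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cN$ be the nilpotent cone of a classical Lie algebra $\g$ of rank $r$.
We describe the tangent cone to $\cN$, as a scheme, at every point $e$.
The multiplicity of $\cN$ at $e$ is a product of $r$ explicit integers with sum
$(\dim\g_e+r)/2$, also when the symmetric invariants of the centraliser $\g_e$
do not form a polynomial ring. We determine when the tangent cone is a complete
intersection, Gorenstein, or Cohen--Macaulay. A criterion for the first property
is given for all reductive $\g$. Finally, we show that tangent cones to nilpotent
orbit closures in $\gt{gl}_N$, and hence to spherical Schubert varieties in the
affine Grassmannian, can have embedded components.
\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

Let $\g$ be a non-abelian complex reductive Lie algebra of rank $r$. By Kostant
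\cite{kost}, the ideal of the nilpotent cone $\cN\subset\g$ is generated by basic
invariants $F_1,\ldots,F_r$. For $e\in\cN$ with centraliser $\g_e$, set
$$
b(e):=(\dim\g_e+r)/2 .
$$
Our subject is the {\it tangent cone} $TC_e(\cN)=\Spec\gr\cO_{\cN,e}$, where the
local ring is filtered by the powers of its maximal ideal. The degree of this cone is
the multiplicity $\mult_e\cN$.

Hesselink \cite{hes} attached an order partition to each point of $\cN$. He showed
that in $\gt{gl}_N$ and $\gt{sp}_N$ it determines the orbit and its codimension,
and he obtained partial results for $\gt{so}_N$. Panyushev, Premet, and Yakimova
\cite{ppy} observed that the initial terms of the $F_i$ at $e$ are symmetric
invariants of $\g_e$, and proved that in type $A$ they define the tangent cone.
Yakimova \cite[Section~8]{sur} extended this to symplectic partitions with even
parts and orthogonal partitions with odd parts. Charbonnel and Moreau \cite{chm}
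proved that the initial terms form a regular sequence whenever they are algebraically
independent, which covers type $C$. In all these cases the tangent cone is a
complete intersection and ${\mathcal S}(\g_e)^{\g_e}$ is a polynomial ring, as
Premet had conjectured. That conjecture fails in types $E_8$ \cite{e8} and $D_7$
\cite{chm}. Here we treat all nilpotent elements of all classical Lie algebras.

Section~\ref{jets} applies to any reductive $\g$. We show that, under a numerical
condition, $TC_e(\cN)$ is a flat pull-back of the normal cone of a system of quadrics.
We also show that $TC_e(\cN)$ is a complete intersection if and only if $\cN$ has
$r$ local equations whose orders at $e$ add up to $b(e)$. The proofs use the dimension
of the space of jets of $\cN$ centred at $e$. Jets of $\cN$ were used earlier to
prove equidimensionality results by Eisenbud and Frenkel \cite[Appendix]{mus} and
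by Charbonnel and Moreau \cite{bic}. Section~\ref{quad} contains a lemma on normal
cones of quadrics.

In Section~\ref{init}, we compute the initial terms of the basic invariants of a
classical $\g$. In the orthogonal case some of them are the coefficients of the square
of a polynomial. This phenomenon is due to Spaltenstein \cite{spa}, and Baraglia and
Kamgarpour \cite{bk} used it to describe parabolic Hitchin bases.

The main result is Theorem~\ref{main} in Section~\ref{class}. It gives integers
$d_1,\ldots,d_r$, read off from the partition of $e$, such that
$$
\mult_e\cN=d_1\cdots d_r \qquad\text{and}\qquad d_1+\ldots+d_r=b(e).
$$
It also sorts the partitions into three classes. In the first the tangent cone is a
complete intersection. In the second it is Cohen--Macaulay and not Gorenstein, as for
$(3,3,2,2,1)$ in $\gt{so}_{11}$. In the third it has embedded components, as for
$(3,3,2,2,2,2,1)$ in $\gt{so}_{15}$. The product formula holds in all three.

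In Section~\ref{closures}, we turn to the other nilpotent orbit closures in
$\gt{gl}_N$. We prove that every singularity of the normal cone of Lusztig's
nilpotent scheme for a quiver of type $A$ occurs on their tangent cones. It follows
that these cones can have embedded components as well.

Two problems remain open. For exceptional $\g$ we have the results of
Section~\ref{jets}, but no answer orbit by orbit. For orbit closures other than $\cN$
we have no multiplicity formula. The ground field is $\C$, except in
Section~\ref{quad}.

\section{Jets and a flat model of the tangent cone}\label{jets}

Fix $e\in\cN$. For $P\in\C[\g]$, let $P_{[j]}$ be the component of degree $j$ of the
polynomial $y\mapsto P(e+y)$. The order $\ord P$ is the least $j$ with
$P_{[j]}\ne 0$. A {\it system of equations at $e$} is a set of $r$ polynomials that
generate the ideal of $\cN$ in $\cO_{\g,e}$. For $m\ge 1$ put
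$$
Z_m:=\{(y_1,\ldots,y_m)\in\g^m \mid
F_i(e+ty_1+\ldots+t^my_m)\equiv 0 \bmod t^{m+1}\ \text{ for all } i\}.
$$
Any system of equations at $e$ can replace the $F_i$ in this definition.

\begin{lm}\label{dim}
The codimension of $Z_m$ in $\g^m$ is at least $r(m+1)-b(e)$.
\end{lm}
\begin{proof}
We use two results on minimal log discrepancies. Let $X$ be a normal local complete
intersection of codimension $r$ in a smooth variety $M$, and let $x\in X$. Then
$\mld(x;X)=\mld(x;M,r{\cdot}X)$ by \cite[Corollary~3.2]{em}. If this number is at
least $\tau\ge0$, then the arcs of $M$ centred at $x$ and having order at least $m+1$
along $X$ form a set of codimension at least $r(m+1)+\tau$ in the arc space of $M$,
see \cite{emy} or \cite[Theorem~3.1]{em}.

The cone $\cN$ is a normal complete intersection. The Springer resolution is crepant,
and its fibre over $e$ has dimension $b(e)-r$. The log discrepancy of a divisor over a
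smooth variety is at least the codimension of its centre. Hence
$$
\mld(e;\cN)\ge\dim\cN-(b(e)-r)=\dim\g-b(e).
$$
It remains to subtract $\dim\g$, the codimension of the set of all arcs centred at $e$.
\end{proof}

For an ideal $\gt q$ in a polynomial ring, write
$\Gamma(\gt q):=\bigoplus_{h\ge0}\gt q^h/\gt q^{h+1}$.

\begin{thm}\label{model}
Let $G_1,\ldots,G_r$ be a system of equations at $e$, and let $\delta_i$ be positive
integers with $\ord G_i\ge\delta_i$. Let $a_1,\ldots,a_n\in\C[\g]$ be homogeneous of
positive degrees, and let $q_1,\ldots,q_l$, $l\le r$, be quadratic forms in $n$
variables. Suppose that
$$
(G_i)_{[\delta_i]}=q_i(a_1,\ldots,a_n)\ \text{ for } i\le l,
\qquad \delta_1+\ldots+\delta_r+l-n=b(e).
$$
Set $p_i:=(G_i)_{[\delta_i+1]}$ for $i\le l$ and $p_i:=(G_i)_{[\delta_i]}$ for $i>l$.
Then $a_1,\ldots,a_n,p_1,\ldots,p_r$ is a regular sequence, so that $\C[\g]$ is free
over the polynomial ring $\C[a,p]$. Moreover,
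$$
\gr\cO_{\cN,e}\,\cong\,\C[\g]\otimes_{\C[a,p]}\Gamma(\gt q),
\qquad \gt q=(q_1,\ldots,q_l)\subset\C[a].
$$
Here $p_i$ is sent to the class of $-q_i$ in $\gt q/\gt q^2$ if $i\le l$, and to zero
if $i>l$.
\end{thm}
\begin{proof}
Take $m>\max\delta_i$. Let $G_i^{(j)}$ be the coefficient of $t^j$ in
$G_i(e+ty_1+\ldots+t^my_m)$. It is homogeneous of weight $j$ if $y_h$ is given
weight $h$. The set $Z_m$ is defined by the $G_i^{(j)}$ with $\delta_i\le j\le m$.
From this list remove the $l$ polynomials $G_i^{(\delta_i)}=q_i(a(y_1))$, and add the
$n$ polynomials $a_h(y_1)$. The new list has
$$
r(m+1)-\textstyle\sum\delta_i-l+n=r(m+1)-b(e)
$$
members, and its zero set lies in $Z_m$. By Lemma~\ref{dim}, it is a regular sequence.
Its members are homogeneous of positive weights, so every part of it is a regular
sequence too.

For $i>l$ we have $G_i^{(\delta_i)}=p_i(y_1)$. For $i\le l$, the polynomial
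$G_i^{(\delta_i+1)}$ is the sum of $p_i(y_1)$ and the derivative of $q_i(a)$ at $y_1$
in the direction $y_2$. Since $q_i$ is quadratic, this derivative lies in the ideal
generated by the $a_h(y_1)$. Thus the $a_h$ and $p_i$ generate an ideal of height
$n+r$, and the first assertion follows.

Define $P_i\in\C[\g][s]$ by
$$
G_i(e+sy)=s^{\delta_i}\big(q_i(a)+sP_i\big)\quad(i\le l),\qquad
G_i(e+sy)=s^{\delta_i}P_i\quad(i>l).
$$
Then $P_i|_{s=0}=p_i$. The morphism
$\Psi=(a,P,s)\colon\g\times\mathbb A^1\to\mathbb A^{n+r}\times\mathbb A^1$ restricts
to a flat morphism over $s=0$. By the fibrewise criterion, $\Psi$ is flat at all points
with $s=0$.

Regard ${\mathcal R}=\C[a][s,s^{-1}\gt q]$ as a quotient of $\C[a,p,s]$, with
$p_i\mapsto-q_i/s$ for $i\le l$ and $p_i\mapsto0$ for $i>l$. Then
${\mathcal R}/s{\mathcal R}=\Gamma(\gt q)$. Put
${\mathcal X}=\Psi^{-1}(\Spec{\mathcal R})$. By flatness, $s$ is not a zero-divisor
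on ${\mathcal X}$, so ${\mathcal X}$ is the schematic closure of its part with
$s\ne0$. That part is given by the equations $G_i(e+sy)=0$. Therefore the fibre of
${\mathcal X}$ over $s=0$ is $TC_e(\cN)$.
\end{proof}

\begin{thm}\label{crit}
Every system of equations at $e$ satisfies $\sum\ord G_i\le b(e)$. The cone
$TC_e(\cN)$ is a complete intersection if and only if equality holds for some system.
The initial terms of any such system generate the ideal of $TC_e(\cN)$.
\end{thm}
\begin{proof}
For large $m$, the non-empty set $Z_m$ is defined by $r(m+1)-\sum\ord G_i$ equations.
Hence Lemma~\ref{dim} gives the inequality. In the case of equality, apply
Theorem~\ref{model} with $l=n=0$.

Conversely, suppose that the ideal of $TC_e(\cN)$ is generated by $r$ forms $g_i$.
They are the initial terms of elements $G_i$ of the ideal $I$ of $\cN$, and these
elements form a system of equations at $e$. Some maximal minor $J$ of the Jacobian
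matrix of the $g_i$ does not lie in $(g_1,\ldots,g_r)$. Indeed, after restriction to
a general $r$-dimensional subspace the $g_i$ define an Artinian complete intersection,
whose socle is spanned by the Jacobian \cite{ss}. The form $J$ has degree
$\sum\ord G_i-r$, and it is the initial term of the corresponding minor
$\tilde J$ for the $G_i$.

The maximal minors of the Jacobian matrix of the $F_i$ at $x\in\g$ are linear
combinations of Pfaffians of size $\dim\g-r$ of the skew form $(x,[\ \,,\ ])$, see
\cite{kost} and \cite[Section~1]{ppy}. At $x=e$ this form has rank
$\dim\g-\dim\g_e$. Hence these minors have order at least $(\dim\g_e-r)/2=b(e)-r$.
Modulo $I$, the minor $\tilde J$ is a multiple of one of them. If
$\sum\ord G_i<b(e)$, then $J$ is the initial term of an element of $I$, contrary to
the choice of $J$.
\end{proof}

\begin{rmk}
By \cite[Theorem~2.1]{ppy}, basic invariants with algebraically independent initial
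terms satisfy $\sum\ord F_i=b(e)$. Thus Theorem~\ref{crit} contains the result of
\cite{chm} that such initial terms form a regular sequence. In Theorem~\ref{crit}
the equations need not be invariant.
\end{rmk}

\section{Normal cones of systems of quadrics}\label{quad}

Let $K$ be a field of characteristic zero and $R=K[a_1,\ldots,a_n]$, $n\ge1$, with the
standard grading. Let $Q\subset R_2$ be a subspace and $\gt q$ the ideal it generates.
Say that $Q$ is {\it admissible} if $R/\gt q$ is finite-dimensional and the field
$K(a_1,\ldots,a_n)$ has degree $2$ over $K(Q)$.

\begin{lm}\label{quadrics}
Let $Q$ be admissible and $\Gamma=\Gamma(\gt q)$.
\begin{itemize}
\item[\sf (i)] If $q_1,\ldots,q_n\in Q$ is a regular sequence, then $\Gamma$ is a
finite module of rank $2^n$ over $S=K[q_1,\ldots,q_n]$, where $q_i$ acts through its
class in $\gt q/\gt q^2$.
\item[\sf (ii)] If $n=1$, then $\Gamma\cong K[a,p]/(a^2)$. If $n=2$ and $Q=R_2$,
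then $\Gamma$ is Cohen--Macaulay and not Gorenstein.
\item[\sf (iii)] If $Q\ne R_2$, then $\Gamma$ has an embedded prime.
\end{itemize}
\end{lm}
\begin{proof}
Grade $\Gamma$ by $\Gamma_j:=\bigoplus_h(\gt q^h/\gt q^{h+1})_{2h+j}$. Put
$M_j:=K[Q]R_j\subset R$, and $M_j:=0$ for $j<0$. Then $\Gamma_j=M_j/QM_{j-2}$.
The $M_j$ are $S$-submodules of $R$, which is free of rank $2^n$ over $S$. The
submodule $QM_j$ has finite codimension in $M_j$, hence the same rank. For large $j$
we have $R_j=QR_{j-2}$, so $\Gamma_j=0$ and $M_j\oplus M_{j+1}=R_{\ge j}$. Adding up
the ranks of the $\Gamma_j$, we get {\sf (i)}.

By admissibility, $\Gamma_0=K[Q]$ has rank $2^{n-1}$. The rank of
$\Gamma_1\supset a_1K[Q]$ is not smaller. Thus the ideal $\Gamma_{\ge2}$ is a torsion
$S$-module. It contains $R_2/Q$. If $Q\ne R_2$, it has an associated prime of dimension
less than $n$. The only minimal prime of $\Gamma$ is the nilpotent ideal
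$\Gamma_{\ge1}$, and its dimension is $n$. This proves {\sf (iii)}.

The case $n=1$ is clear. If $n=2$ and $Q=R_2$, then
$\Gamma=\Gamma_0\oplus\Gamma_1\cong R$ is free over $S=K[a_1^2,a_2^2]$. The algebra
$\Gamma/S_+\Gamma$ has a basis $1,a_1,a_2,[a_1a_2]$, and the square of its maximal
ideal is zero. Its socle is three-dimensional.
\end{proof}

\section{Initial terms of the basic invariants}\label{init}

Let $\g$ be $\gt{gl}_N$, $\gt{sp}_N$, or $\gt{so}_N$, and let
$\lambda_1\ge\ldots\ge\lambda_k>0$ be the partition of $e$. Set
$$
\Lambda_j:=\lambda_1+\ldots+\lambda_j,\qquad
\delta(\ell):=\min\{j\mid\Lambda_j\ge\ell\}.
$$
Define $\Delta_\ell$ by $\det(1-z^{-1}x)=\sum\Delta_\ell(x)z^{-\ell}$. We take
$F_i=\Delta_i$ and $\delta_i=\delta(i)$ in $\gt{gl}_N$. In the other two cases we take
$F_i=\Delta_{2i}$ and $\delta_i=\delta(2i)$, with one exception: in $\gt{so}_{2r}$,
the invariant $F_r$ is the Pfaffian and $\delta_r=k/2$.

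\begin{df}
Let $\g=\gt{so}_N$. An index $j\in\{1,\ldots,k\}$ is {\it marked} if both $\lambda_j$
and $\Lambda_j$ are even. A {\it string} is a maximal interval of marked indices.
For $\gt{gl}_N$ and $\gt{sp}_N$, no index is marked.
\end{df}

Thus a string is a maximal run of even parts preceded by an even number of odd parts.
Even parts have even multiplicities, so a string has the form $\{2u+1,\ldots,2v\}$.
The intervals $[u,v]$ of distinct strings are disjoint. Within a string, the parts of
a given size occupy positions $2\beta+1,\ldots,2\gamma$. We call $[\beta,\gamma]$ a
{\it segment}. The segments cover $[u,v]$, and neighbouring segments share an endpoint.
Let $2\sigma$ be the number of marked indices.

\begin{lm}\label{count}
We have $\delta_1+\ldots+\delta_r=b(e)-\sigma$.
\end{lm}
\begin{proof}
Let $o$ be the number of odd parts. By the formulas for $\dim\g_e$ in \cite{cm}, the
sum $\sum j\lambda_j$ equals $b(e)$ in $\gt{gl}_N$, $\dim\g_e+(N-o)/2$ in $\gt{sp}_N$,
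and $\dim\g_e+(N+o)/2$ in $\gt{so}_N$. In $\gt{gl}_N$ we have
$\sum\delta_i=\sum j\lambda_j$, as required.

Let $\esi_j\in\{0,1\}$ be the parity of $\Lambda_j$ and $E=\esi_1+\ldots+\esi_k$.
The interval $(\Lambda_{j-1},\Lambda_j]$ contains $(\lambda_j+\esi_{j-1}-\esi_j)/2$
even integers. Hence
$$
2\sum_{i=1}^r\delta(2i)=\sum_j j\lambda_j+E-(k+1)\esi_k.
$$
In $\gt{sp}_N$ we have $E=o/2$ and $\esi_k=0$, which gives the claim. In $\gt{so}_N$,
for both parities of $N$, we get $2\sum\delta_i=\sum j\lambda_j-(k-E)-\esi_k$.
Here $k-E=(o-\esi_k)/2+2\sigma$ and $r=(N-\esi_k)/2$. The claim follows again.
\end{proof}

The next lemma is essentially known \cite{hes,spa,bk}. We prove it because we need the
square roots to be polynomial functions on $\g$ that agree at the common endpoints of
segments.

\begin{lm}\label{squares}
We have $\ord F_i\ge\delta_i$ for all $i$. For each string $\{2u+1,\ldots,2v\}$ there
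are homogeneous $a_u,\ldots,a_v\in\C[\g]$, with $\deg a_i=i$ and $a_0=1$ if $u=0$,
such that
\begin{equation}\label{sq}
\sum_{j=2\beta}^{2\gamma}(-1)^j(\Delta_{\Lambda_j})_{[j]}\,T^{2\gamma-j}
=\Big(\sum_{i=\beta}^{\gamma}a_iT^{\gamma-i}\Big)^2
\end{equation}
for each of its segments $[\beta,\gamma]$. If $2v=k$, then $(F_r)_{[v]}$ is a non-zero
scalar multiple of $a_v$.
\end{lm}
\begin{proof}
Put $H=(z-e)^{-1}$. Then $\sum\Delta_\ell(e+y)z^{-\ell}=\det(1-Hy)$, and therefore
$$
\sum_\ell(\Delta_\ell)_{[j]}(y)\,z^{-\ell}
=(-1)^j\tr\big({\textstyle\bigwedge^j}H\circ{\textstyle\bigwedge^j}y\big).
$$
Let $H_i$ be the restriction of $H$ to the $i$-th Jordan block, with cyclic vector
$w_i$. A minor of $H_i$ is, up to sign, $z^{-\lambda_i}$ times a complementary minor of
$z-e$ on this block. So it has a pole of order at most $\lambda_i$ at $z=0$. The
coefficient of $z^{-\lambda_i}$ in $H_i$ is $\bar w_i\otimes\varphi_i$, where
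$\bar w_i=e^{\lambda_i-1}w_i$ and $\varphi_i$ is the $w_i$-coordinate in the Jordan
basis.

The operator $\bigwedge^jH$ is the direct sum of the products
$\bigotimes_i\bigwedge^{h_i}H_i$ with $\sum h_i=j$. Hence, for $j\le k$, its pole has
order at most $\Lambda_j$, and only products with all $h_i\le1$ reach this order.
This gives $\ord\Delta_\ell\ge\delta(\ell)$ and
\begin{equation}\label{minors}
(-1)^j(\Delta_{\Lambda_j})_{[j]}(y)=\sum_S\det Y_S,
\qquad Y=\big(\varphi_i(y\bar w_h)\big)_{i,h=1}^k .
\end{equation}
The sum is over the principal submatrices $Y_S$ with $|S|=j$ and
$\sum_{i\in S}\lambda_i=\Lambda_j$.

Let $\g=\gt{so}_N$. Choose the Jordan blocks so that $\C^N$ is an orthogonal sum of
blocks of odd size and of pairs of consecutive isotropic blocks of even size, see
\cite[Section~5.1]{cm}. After rescaling the $w_i$, we have
$\varphi_i=(\bar w_i,\cdot)$ for a block of the first kind, and
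$\varphi_i=-(\bar w_{i+1},\cdot)$, $\varphi_{i+1}=(\bar w_i,\cdot)$ for a pair.
Thus $Y=J^{-1}\alpha$, where $\alpha=\big((\bar w_i,y\bar w_h)\big)$ is skew-symmetric
and $J$ is block diagonal with blocks $(1)$ and
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.

Fix a segment $[\beta,\gamma]$. Let a subscript denote the size of an upper left
corner, and let $\Pi=\diag(0^{2\beta},1^{2\gamma-2\beta})$. By (\ref{minors}), the
left side of (\ref{sq}) is
$$
\det(Y_{2\gamma}+T\Pi)=\det(\alpha_{2\gamma}+TJ_{2\gamma}\Pi).
$$
The last matrix is skew-symmetric. Define $\sum a_iT^{\gamma-i}$ to be its Pfaffian.
Then $a_\beta=\Pf\alpha_{2\beta}$ and $a_\gamma=\Pf\alpha_{2\gamma}$, so the
definitions for neighbouring segments agree. The assertions about $F_r$ in
$\gt{so}_{2r}$ follow because $F_r^2$ is proportional to $\Delta_N$.
\end{proof}

\section{Tangent cones to the classical nilpotent cones}\label{class}

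Keep the notation of Section~\ref{init}. If the index $1$ is marked, let $2c$ be the
number of parts equal to $\lambda_1$. Otherwise let $c=0$. Set
$$
{\mathcal I}:=\{c+1,\ldots,2c\}\cup\{j>2c\mid j \text{ is odd and marked}\},
$$
$$
d_i:=\begin{cases}
\delta_i+1 &\text{if } 2i=\Lambda_j \text{ for some } j\in{\mathcal I},\\
\delta_i &\text{otherwise.}\end{cases}
$$
For a string $\{2u+1,\ldots,2v\}$, call an integer $i\in[u,v]$ {\it free} if
$c<i<k/2$. The {\it width} of the string is the number of its free integers. Let
$\omega(e)$ be the largest width of a string, or zero if there are no strings.

\begin{thm}\label{main}
Let $e$ be any nilpotent element of $\gt{gl}_N$, $\gt{sp}_N$, or $\gt{so}_N$. Then
$$
\mult_e\cN=d_1\cdots d_r,\qquad d_1+\ldots+d_r=b(e).
$$
\begin{itemize}
\item[\sf (i)] If $\omega(e)\le1$, then $TC_e(\cN)$ is a complete intersection of
hypersurfaces of degrees $d_1,\ldots,d_r$ in $\g$.
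\item[\sf (ii)] If $\omega(e)=2$, then $TC_e(\cN)$ is Cohen--Macaulay and not
Gorenstein.
\item[\sf (iii)] If $\omega(e)\ge3$, then $TC_e(\cN)$ has embedded components.
\end{itemize}
In all cases the coordinate ring of $TC_e(\cN)$ is given by formula (\ref{ring}) below.
\end{thm}
\begin{proof}
The set ${\mathcal I}$ has $c+(\sigma-c)=\sigma$ elements. So $\sum d_i=b(e)$ by
Lemma~\ref{count}.

({\bf 1}) \ {\it A system of equations.} Let ${\mathcal A}$ be the set of positive
integers lying in one of the intervals $[u,v]$, and ${\mathcal E}$ the set of positive
integers lying in one of the intervals $[2u,2v]$. Then
$|{\mathcal E}|-|{\mathcal A}|=\sigma$. For $j\in{\mathcal E}$ put
$D_j:=F_{\Lambda_j/2}$. The corresponding number $\delta_{\Lambda_j/2}$ is $j$ if
$j<k$, and $k/2$ if $j=k$. By Lemma~\ref{squares}, after rescaling $D_j$ its component
of this degree is
$$
q_j=\sum a_ia_{i'}\quad(j<k),\qquad q_k=a_{k/2}.
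$$
The sum is over the ordered pairs $(i,i')$ that lie in a common segment and satisfy
$i+i'=j$. We regard the $q_j$ as polynomials in variables $a_i$, $i\in{\mathcal A}$,
of weights $i$.

To each $i\in{\mathcal A}$ that is not free we attach an equation, namely $D_i$ if
$i\le c$, and $D_k$ if $i=k/2>c$. For $i\le c$, the polynomial $q_i-2a_i$ depends
only on $a_1,\ldots,a_{i-1}$. Hence the polynomials $q_j$ of the attached equations
generate the same ideal as the non-free variables $a_i$.

For every other $j\in{\mathcal E}$, let $\bar q_j$ be the result of setting the
non-free variables to zero in $q_j$. Subtract from $D_j$ a combination of the attached
equations, with coefficients that are weighted homogeneous polynomials in the
functions $x\mapsto a_i(x-e)$, so that $q_j$ is replaced by $\bar q_j$. The ideal of
the equations does not change. If $\bar q_j=0$, we increase the corresponding number
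$\delta_{\Lambda_j/2}$ by one and call $j$ {\it raised}. Otherwise $\bar q_j$ is a
quadratic form in the free variables of one string, and we call $j$ {\it quadratic}.
If the free integers of a string are $u',\ldots,v'$, then its quadratic indices are
$2u',\ldots,2v'$.

Let $n$, $l$, and $\rho$ be the numbers of free integers, of quadratic indices, and of
raised indices. Then $|{\mathcal E}|=(|{\mathcal A}|-n)+\rho+l$, that is,
$\rho+l-n=\sigma$. By Lemma~\ref{count}, the new equations, the free $a_i$, and the
non-zero $\bar q_j$ satisfy the hypotheses of Theorem~\ref{model}. Distinct strings
involve disjoint sets of variables. Therefore
\begin{equation}\label{ring}
\gr\cO_{\cN,e}\cong\C[\g]\otimes_{\C[a,p]}\Gamma,\qquad
\Gamma=\bigotimes\Gamma\big((\bar q_{2u'},\ldots,\bar q_{2v'})\big),
\end{equation}
where the product is over the strings of positive width, and $\C[\g]$ is free over
$\C[a,p]$.

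({\bf 2}) \ {\it The quadrics of a string span an admissible space.} Consider a
non-zero point $(a_{u'},\ldots,a_{v'})$ and the least $i$ with $a_i\ne0$. At this
point $\bar q_{2i}=a_i^2\ne0$. So the $\bar q_{2i}$, $u'\le i\le v'$, form a regular
sequence. For $u'<i\le v'$, let $h$ be the least free integer in the segment containing
$i-1$ and $i$. Then $\bar q_{h+i}-2a_ha_i$ depends only on $a_{h+1},\ldots,a_{i-1}$.
By induction, $a_{u'}$ and the $\bar q_j$ generate the field
$\C(a_{u'},\ldots,a_{v'})$. Since $a_{u'}^2=\bar q_{2u'}$ and all $\bar q_j$ are even
functions, this field has degree $2$ over the field generated by the $\bar q_j$.

({\bf 3}) \ {\it The multiplicity.} The isomorphism (\ref{ring}) is graded if $a_i$
has degree $i$ and the class of $\bar q_j$ in $\gt q/\gt q^2$ has degree $j+1$. By
Lemma~\ref{quadrics}{\sf (i)}, the Hilbert series of $\Gamma$ is asymptotic to
$(1-T)^{-n}\prod_{i\text{ free}}\frac{2}{2i+1}$ as $T\to1$. To get the Hilbert series
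of $\gr\cO_{\cN,e}$, we multiply it by $(1-T)^{-\dim\g}$ and by a factor $1-T^d$ for
each member of degree $d$ of the sequence $a,p$. Hence
$$
\mult_e\cN=C\prod_{i\text{ free}}\frac{2i}{2i+1}\prod_{j\text{ quadratic}}(j+1)
=C\prod_{\substack{j\text{ quadratic}\\ j\text{ even}}}j
\prod_{\substack{j\text{ quadratic}\\ j\text{ odd}}}(j+1).
$$
Here $C$ is the product of the numbers $\delta_i$, after raising, over the remaining
$r-l$ equations. Thus the multiplicity is obtained from $\prod\delta_i$ by adding one
to the factor $\delta_{\Lambda_j/2}$ whenever $j$ is raised, or is odd and quadratic.
All $j$ with $c<j\le2c$ are raised. An odd $j>2c$ in ${\mathcal E}$ is raised or
quadratic. An even $j>2c$ in ${\mathcal E}$ is quadratic, unless $j=k$, in which case
$D_j$ is attached. So the indices in question form the set ${\mathcal I}$.

({\bf 4}) \ {\it The three classes.} The map $\Gamma\to\gr\cO_{\cN,e}$ is faithfully
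flat, and its fibres are complete intersections. Hence $\gr\cO_{\cN,e}$ is
Cohen--Macaulay, or Gorenstein, if and only if every tensor factor of $\Gamma$ is.
An embedded prime of a factor gives an embedded prime of $\gr\cO_{\cN,e}$.

A string of width $w$ has $2w-1$ quadrics in $w$ variables. They span all quadratic
forms for $w=1,2$, and they cannot do so for $w\ge3$. Now
Lemma~\ref{quadrics} gives {\sf (ii)} and {\sf (iii)}. If $\omega(e)\le1$, it shows
that the ideal of the tangent cone is generated by the squares of the free $a_i$ and by
the $r-l$ polynomials $p_i$ that are sent to zero in $\Gamma$. This gives {\sf (i)}.
\end{proof}

\begin{ex}
The table lists some orthogonal partitions. The fourth one is the counterexample to
Premet's conjecture found in \cite{chm}.
$$
\begin{array}{c|c|c|c|c}
\g&\text{partition}&(d_1,\ldots,d_r)&\mult_e\cN&\omega(e)\\ \hline
\gt{so}_8&(2^4)&(1,2,4,3)&24&0\\
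\gt{so}_{10}&(3^2,2^2)&(1,2,2,4,2)&32&1\\
\gt{so}_{11}&(3^2,2^2,1)&(1,2,2,4,4)&64&2\\
\gt{so}_{14}&(3^2,2^4)&(1,2,2,4,4,6,3)&1152&2\\
\gt{so}_{15}&(3^2,2^4,1)&(1,2,2,4,4,6,6)&2304&3
\end{array}
$$
As a check on the first line, triality takes $(2^4)$ to $(3,1^5)$, which has no marked
indices and gives $(1,2,4,3)$ as well.
\end{ex}

\begin{qn}
Let $\g$ be exceptional. Is $\mult_e\cN$ always a product of $r$ positive integers with
sum $b(e)$? By Theorem~\ref{crit}, this is so whenever the tangent cone is a complete
intersection.
\end{qn}

\section{Orbit closures in type $A$}\label{closures}

Let $V_h$ and $W_h$, $1\le h\le L$, be vector spaces of dimensions $v_h$ and $w_h$.
Assume that $w_h\ge2v_h$ for all $h$, and put $v_0=v_{L+1}=0$. Let $\mathbb M$ be the
space of collections of maps $A_h\colon V_h\to V_{h+1}$ and $B_h\colon V_{h+1}\to V_h$.
Set $\mu_h:=B_hA_h-A_{h-1}B_{h-1}$. The equations $\mu_h=0$ define a subscheme
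${\mathcal L}_v\subset\mathbb M$, whose underlying variety is Lusztig's nilpotent
variety \cite{lus91}. Let $C_v$ be the normal cone of ${\mathcal L}_v$ in $\mathbb M$.

Put $N=\sum hw_h$. Let $e\in\gt{gl}_N$ have $w_h$ Jordan blocks of size $h$. Let
$\mathbb O$ be the nilpotent orbit whose Young diagram has columns of lengths
$$
w_h+\ldots+w_L-v_h+v_{h-1},\qquad 1\le h\le L+1,
$$
and let $X$ be the intersection of $\overline{\mathbb O}$ with a Slodowy slice at $e$.
It is normal by \cite{kp} and is contracted to $e$ by a torus action, so it is
irreducible. The cone $TC_e(\overline{\mathbb O})$ is the product of $TC_e(X)$ and an
affine space.

We use the following results of Maffei \cite[Section~1]{maf}. Consider the collections
$(A,B,\phi,\psi)$, with $\phi_h\colon W_h\to V_h$ and $\psi_h\colon V_h\to W_h$, such
that $\mu_h=\phi_h\psi_h$. Call a collection stable if the images of the $\phi_h$
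generate $\bigoplus V_h$ under $A$ and $B$. Then $X$ is isomorphic to the reduced image
of the stable collections in the affine quotient by ${\bf G}=\prod{\rm GL}(V_h)$, and
$e$ corresponds to the class of zero. The algebra $\C[X]$ is generated by the matrix
entries of the maps $\psi_{h'}\pi\phi_h$, where $\pi$ is a path in $A$ and $B$.

\begin{thm}\label{quiver}
There are a scheme $U$, a smooth morphism $U\to TC_e(X)$, and a smooth surjective
morphism $U\to C_v$.
\end{thm}
\begin{proof}
In the affine space of all $(A,B,\phi,\psi,s)$, let $\Omega$ be the open set where
$\rk\psi_h\phi_h=v_h$ for all $h$. This means that each $\phi_h$ is surjective and
each $\psi_h$ is injective. Let ${\mathcal Y}^\circ\subset\Omega$ be given by $s\ne0$
and $\mu_h=s\phi_h\psi_h$. Let ${\mathcal Y}$ be its reduced closure in the affine
space.

The map $(A,B,\phi,\psi,s)\mapsto(A,B,\xi,s)$, where $\xi_h=\phi_h\psi_h$, is smooth
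on $\Omega$. It is surjective because $w_h\ge2v_h$: take $\psi_h=(1,0,0)^t$ and
$\phi_h=(\xi_h,1,0)$ in block form. Hence ${\mathcal Y}\cap\Omega$ is the
scheme-theoretic preimage of the closure of $\{s\ne0,\ \mu=s\xi\}$. The fibre of this
closure over $s=0$ is $C_v$. So the fibre $U$ of ${\mathcal Y}\cap\Omega$ over $s=0$
maps smoothly onto $C_v$.

Sending a point to the pair formed by the class of $(A,B,\phi,s\psi)$ and by $s$, we
map ${\mathcal Y}^\circ$ onto a non-empty open subset of $X\times\C^\times$. Thus
$\C[X][s^{\pm1}]$ and $\C[{\mathcal Y}]$ are subalgebras of
$\C[{\mathcal Y}^\circ]$. By the first fundamental theorem,
$\C[{\mathcal Y}]^{\bf G}$ is generated by $s$, the traces of closed paths of positive
length, and the entries of the maps $\psi_{h'}\pi\phi_h$. The traces lie in the maximal
ideal $\gt m\subset\C[X]$ of $e$. The entries have the form $f/s$, where $f$ runs
through elements of $\gt m$ generating $\C[X]$. Therefore
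$$
\C[{\mathcal Y}]^{\bf G}=\C[X][s,s^{-1}\gt m],
$$
and the fibre of ${\mathcal Y}/\!\!/{\bf G}$ over $s=0$ is $TC_e(X)$.

The complement of $\Omega$ is defined by invariants, and ${\bf G}$ acts freely on
$\Omega$. So ${\mathcal Y}\cap\Omega$ is a principal ${\bf G}$-bundle over an open
subset of ${\mathcal Y}/\!\!/{\bf G}$. Setting $s=0$, we get a smooth morphism
$U\to TC_e(X)$.
\end{proof}

\begin{prop}\label{stein}
For $v=(1,2,3,4,5,6,5,4,3,2,1)$, the cone $C_v$ has an embedded component.
\end{prop}
\begin{proof}
Up to smooth morphisms, the normal cone of a scheme $Z$ in a smooth variety does not
depend on the embedding, and it is compatible with smooth morphisms $Z'\to Z$, see
\cite[Section~3]{bf}. We may therefore replace ${\mathcal L}_v$ by smoothly equivalent
schemes.

Consider the open subset of ${\mathcal L}_v$ on which all maps pointing towards $V_6$
are injective. Their images form two complete flags ${\mathcal F},{\mathcal F}'$ in
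$V_6=\C^6$. The equations say that $\xi=A_5B_5=B_6A_6$ lies in the nilradicals of the
stabilisers of both flags, and that the remaining maps are restrictions of $\xi$. So
this open set is a principal bundle over the Steinberg scheme of such triples
$({\mathcal F},{\mathcal F}',\xi)$.

Write matrices in blocks of sizes $2$ and $4$. Let ${\mathcal F}$ be the standard flag,
and let ${\mathcal F}'_0$ be the coordinate flag for the order $2,1,6,5,4,3$. Put
$g_x=\left(\begin{smallmatrix}1&0\\x&1\end{smallmatrix}\right)$. The Borel subalgebras
of these two flags together span the block upper triangular matrices. Hence, near
$x=0$, the pairs $({\mathcal F},g_x{\mathcal F}'_0)$ form a transversal slice to the
action of ${\rm GL}_6$. Over this slice
$$
\xi=\begin{pmatrix}\xi_1&\eta\\0&\xi_2\end{pmatrix},\qquad
g_x^{-1}\xi g_x=\begin{pmatrix}\xi_1+\eta x&\eta\\
\xi_2x-x\xi_1-x\eta x&\xi_2-x\eta\end{pmatrix}.
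$$
Here $\xi_1,\xi_2$ are strictly upper triangular. In the second matrix the diagonal
blocks must be strictly lower triangular, and the lower left block must vanish. Let the
subscripts $\pm$ denote strictly upper and lower triangular parts. Eliminating
$\xi_1=-(\eta x)_+$ and $\xi_2=(x\eta)_+$, we are left with
\begin{equation}\label{local}
\diag(x\eta)=0,\qquad\diag(\eta x)=0,\qquad x(\eta x)_+=(x\eta)_-x .
\end{equation}

We study these equations over the field $K=\C(\eta)$. Rescale the columns of $\eta$,
and inversely the rows of $x$, so that the columns become $(1,z_j)^t$, $1\le j\le4$.
The $z_j$ are distinct and non-zero. The first two equations of (\ref{local}) say that
the $j$-th row of $x$ is $u_j(z_j,-1)$, where $\sum z_ju_j=0$. On this
three-dimensional space, the $j$-th row of the third equation becomes
$u_jP_j=u_jR_j=0$, where
$$
P_j=\sum_{i<j}(z_j-z_i)z_iu_i,\qquad R_j=\sum_{i>j}(z_j-z_i)u_i .
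$$
Let $Q$ be the span of these quadrics. We have $P_1=R_4=0$ and
$\sum_j(u_jP_j+z_ju_jR_j)=0$. Hence $\dim Q\le5$, while the quadratic forms in three
variables form a space of dimension $6$.

Let us check that $Q$ is admissible. A non-zero point $u$ has at least two non-zero
coordinates. If $u_i$ and $u_j$ are the first two, then
$u_jP_j=(z_j-z_i)z_iu_iu_j\ne0$. Next, $K(Q)$ contains $P_2/R_2$ and $P_3/R_3$. Each of
the triples $(P_2,R_2,u_4)$ and $(P_3,R_3,u_1)$ vanishes only at $u=0$, and $R_3$ is
proportional to $u_4$. So the two ratios define pencils of lines in $\mathbb P^2$ with
distinct centres, and they generate the function field of $\mathbb P^2$. Together with
one quadric, they generate the field of all even rational functions of $u$.

By Lemma~\ref{quadrics}{\sf (iii)}, the normal cone of (\ref{local}) has an embedded
point over the generic $\eta$. It lies over $x=0$, where the slice is transversal.
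\end{proof}

\begin{thm}\label{typeA}
There are a nilpotent orbit $\mathbb O\subset\gt{gl}_{432}$ and a point
$e\in\overline{\mathbb O}$ such that $TC_e(\overline{\mathbb O})$ has an embedded
component. In particular, tangent cones to spherical Schubert varieties in the affine
Grassmannian of ${\rm GL}_N$ need not be Cohen--Macaulay.
\end{thm}
\begin{proof}
Take $v$ as in Proposition~\ref{stein} and $w=2v$, so that $N=432$, and apply
Theorem~\ref{quiver}. By \cite{lus81}, a nilpotent orbit closure in $\gt{gl}_N$ is an
open subset of a spherical Schubert variety for ${\rm GL}_N$.
\end{proof}

We have not tried to make $N$ small.

\end{document}
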